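\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\setlist[enumerate,1]{label={\arabic*)}}

\title[Two focus-focus singularities by completing a square]
{Semitoric systems with two focus-focus singularities by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hohloch \& Palmer introduced a $6$-parameter family of integrable systems on
$\mbS^2\times\mbS^2$ and showed that, near one choice of the parameters, its
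members are semitoric with two focus-focus points. We give a short proof that
can be checked by hand. The rank $1$ points are handled, without symplectic
reduction, by writing one quadratic form on $\R^6$ as a sum of squares, and the
rank $0$ points by a $2\times2$ matrix. The same proof shows that a single
explicit inequality describes all parameters for which the conclusion holds.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{integrable system} on a symplectic $4$-manifold is a pair $(J,H)$ of
Poisson commuting functions whose differentials are independent almost
everywhere. It is \emph{semitoric} when $J$ is proper and generates a circle
action, and the singular points are non-degenerate and free of hyperbolic blocks.
Under a genericity assumption, these systems were classified by
Pelayo \& \vungoc~\cite{PV1,PV2}. Unlike toric systems, they may have focus-focus
points. The coupled angular momenta of Sadovski\'i \& Zhilinski\'i~\cite{SZ} have
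at most one such point, and the first explicit examples with two were found by
Hohloch \& Palmer~\cite{HP} in the following family.

Let $M=\mbS^2\times\mbS^2$ carry the form
$\om=-(R_1\om_{\mbS^2}\oplus R_2\om_{\mbS^2})$, where $R_1,R_2>0$ and
$\om_{\mbS^2}$ is the area form of the unit sphere. For $t_1,t_2,t_3,t_4\in\R$
put, in Cartesian coordinates,
\begin{equation}\label{system}
\begin{cases}
J=R_1z_1+R_2z_2,\\
H=t_1z_1+t_2z_2+t_3(x_1x_2+y_1y_2)+t_4z_1z_2.
\end{cases}
\end{equation}
We write $N$ and $S$ for the north and south poles of $\mbS^2$. The purpose of
this article is a short proof of the next statement.

\begin{theorem}\label{main}
The pair \eqref{system} has the following properties.
\begin{enumerate}
\item It is an integrable system whenever $t_3\neq0$.
\item It is a semitoric system with exactly two focus-focus points if and only if
\begin{equation}\label{ineq}
|R_2t_1-R_1t_2|+(R_1+R_2)\,|t_4|<2\sqrt{R_1R_2}\,|t_3|.
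\end{equation}
In that case $(N,S)$ and $(S,N)$ are focus-focus, $(N,N)$ and $(S,S)$ are
elliptic-elliptic, and the system is simple if $R_1\neq R_2$.
\end{enumerate}
\end{theorem}

Condition \eqref{ineq} is open, and at
$(R_1,R_2,t_1,t_2,t_3,t_4)=(1,2,\frac14,\frac14,\frac12,0)$ it reads
$\frac14<\sqrt2$. So Theorem~\ref{main} contains the main result of
Hohloch \& Palmer \cite[Theorems 1.1 and 3.1]{HP}, which asserts integrability
for $t_3\ne0$ and that the system is semitoric with two focus-focus points in some
neighborhood of this parameter value. With little extra work we also recover their
second result \cite[Theorems 1.2 and 4.4]{HP}, with explicit transition curves.

\begin{theorem}\label{square}
Let $R_1=1$, $R_2=2$ and, for $(s_1,s_2)\in[0,1]^2$, let
\[
t_1=(1-s_1)(1-s_2),\quad t_2=s_1s_2,\quad t_3=s_1+s_2-2s_1s_2,\quad t_4=s_1-s_2.
\]
There are smooth functions $\sigma^\pm$ on $[0,1]$ with $0<\sigma^-<\sigma^+<1$,
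given in \eqref{sigma}, for which the following hold.
\begin{enumerate}
\item The pair \eqref{system} is always integrable, and every singular point other
than $(N,S)$ and $(S,N)$ is elliptic-elliptic or elliptic-regular.
\item The point $(N,S)$ is focus-focus if $\sigma^-(s_2)<s_1<\sigma^+(s_2)$,
degenerate if $s_1=\sigma^\pm(s_2)$, and elliptic-elliptic otherwise. The same is
true of $(S,N)$ with $s_1$ and $s_2$ exchanged.
\item The system is semitoric exactly off the four smooth curves
$s_1=\sigma^\pm(s_2)$, $s_2=\sigma^\pm(s_1)$. It is semitoric with two focus-focus
points near $(\frac12,\frac12)$, and with none at the four corners of the square.
\end{enumerate}
\end{theorem}

The main difficulty lies in the rank $1$ points. In \cite{HP} they are studied on
the reduced spaces of $J$, where $H$ involves the square root of a quartic. Their
type then depends on an inequality for the second derivative of this root, which
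is verified by a computer plot \cite[Lemma 4.2]{HP}. We stay in $\R^6$, where $H$
and the equations of $M$ are quadratic. The Hessian of the Lagrange function at a
rank $1$ point then depends on that point through a single number, and for
$|t_4|\le|t_3|$ it is, up to sign, a sum of squares; see \eqref{squares}. So we
never need to locate the rank $1$ points. Nor do we need a perturbation argument,
since all parameters are treated at once.

Several ingredients come from earlier work. The Lagrange equations
\eqref{lagrange} and the resulting relation between the multipliers were used by
Le Floch \& Pelayo~\cite{LFPe} to parametrize the singular set of the coupled
angular momenta. The same equations serve in \cite{HP} to keep rank $1$ points
away from the poles, and Mura~\cite{Mu} applies Lagrange multipliers to another
family of semitoric systems. Detecting an extremum by the Hessian of a Lagrange
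function is a classical idea. It underlies the energy-Casimir method, see
Marsden \& Ratiu~\cite{MR}, and the search for ground states of classical spins,
see Lyons \& Kaplan~\cite{LK} and Schmidt~\cite{Sch}.

As for the rank $0$ points, Alonso \& Hohloch~\cite{AH}, building on the
computations of \cite{HP}, found their types in a subfamily with $t_4=0$. For the
whole family, the parameter values at which they degenerate appear in
Henriksen~\cite[Lemma 1.1]{He}; by Proposition~\ref{rank0}, the additional
conditions stated there for the focus-focus case are not needed. Reading the type
from the $\mbS^1$-invariant quadratic part of $H$ is also a known technique, see
Le Floch \& Palmer~\cite{LFPa} and Liu \& Si~\cite{LS}. What appears to be new is
the use of \eqref{squares} for the rank $1$ points, and the consequence that
\eqref{ineq} alone makes the system semitoric. None of the results just mentioned
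is used below.

\subsubsection*{Structure of the article}
Section~\ref{sec_def} states the textbook criteria for non-degeneracy, which are
our only outside input. Theorem~\ref{main} is proved in Section~\ref{sec_main} and
Theorem~\ref{square} in Section~\ref{sec_square}.

\section{Basic definitions}\label{sec_def}

\subsection{Non-degenerate singular points}
Hamiltonian vector fields are defined by $\om(X^f,\cdot)=-df$. A point $p$ is
\emph{singular} for an integrable system $(J,H)$ if $d(J,H)_p$ has rank $0$ or $1$.
We use the following standard description of non-degeneracy, see
Bolsinov \& Fomenko~\cite[Section 1.8]{BF}.

\subsubsection{Rank 0}
Let $A_J$ and $A_H$ be the linearizations of $X^J$ and $X^H$ at $p$. The point $p$
is \emph{non-degenerate} if and only if $A_J$ and $A_H$ are linearly independent
and some real linear combination of them has four distinct eigenvalues. It is then
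\emph{elliptic-elliptic} if these eigenvalues are purely imaginary, and
\emph{focus-focus} if they are neither real nor purely imaginary.

\subsubsection{Rank 1}
We only meet the case $dJ_p\neq0$, in which $d(H-\lambda J)_p=0$ for a unique
$\lambda\in\R$. The Hessian of $H-\lambda J$ at $p$ induces a quadratic form on
the plane $\ker dJ_p/\R X^J(p)$. The point $p$ is \emph{non-degenerate} if this
form is non-degenerate, and \emph{elliptic-regular} if it is definite.

\subsection{Semitoric systems}
The three types just named are exactly the non-degenerate ones without a
hyperbolic block, so the definition can be put as follows.

\begin{definition}
An integrable system $(J,H)$ on a connected symplectic $4$-manifold is
\emph{semitoric} if $J$ is proper, the flow of $X^J$ is an effective action of
$\R/2\pi\mathbb{Z}$, and each singular point is elliptic-elliptic, focus-focus or
elliptic-regular. It is \emph{simple} if no level set of $J$ contains two
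focus-focus points.
\end{definition}

\section{The systems with two focus-focus points}\label{sec_main}

\subsection{The circle action}\label{sec_circle}
Put $w_j=x_j+\ii y_j$. Then $M\subset(\C\times\R)^2=\R^6$ is given by
$|w_j|^2+z_j^2=1$ for $j=1,2$, and $x_1x_2+y_1y_2=\re(\bar w_1w_2)$. Away from the
poles we have $\om=\sum_jR_j\,dz_j\wedge d(\arg w_j)$, so the flow of $X^J$
multiplies both $w_1$ and $w_2$ by $\exp(\ii\theta)$:
\[
X^J(w_1,z_1,w_2,z_2)=(\ii w_1,0,\ii w_2,0).
\]
This is an effective circle action. It preserves $H$, hence $\{J,H\}=0$. Moreover,
$J$ is proper because $M$ is compact. Finally, $dJ$ vanishes exactly at the four
points
\[
p_e=(0,e_1,0,e_2),\qquad e=(e_1,e_2)\in\{\pm1\}^2 .
\]

\subsection{Rank 0 points and their types}
Define
\[
D_e=\bigl(R_2(t_1+e_2t_4)-R_1(t_2+e_1t_4)\bigr)^2+4e_1e_2R_1R_2t_3^2 .
\]

\begin{proposition}[{\bf Rank 0 points}]\label{rank0}
The rank $0$ points of \eqref{system} are the four points $p_e$. The point $p_e$
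is elliptic-elliptic if $D_e>0$, focus-focus if $D_e<0$, and degenerate if $D_e=0$.
\end{proposition}

\begin{proof}
Near $p_e$ we use $w=(w_1,w_2)\in\C^2$ as coordinates. Since
$z_j=e_j(1-\frac12|w_j|^2)+O(|w|^4)$,
\[
H=H(p_e)-\tfrac{e_1}{2}(t_1+e_2t_4)|w_1|^2-\tfrac{e_2}{2}(t_2+e_1t_4)|w_2|^2
+t_3\re(\bar w_1w_2)+O(|w|^4).
\]
So $dH$ vanishes at $p_e$, which proves the first claim. At $p_e$ we have
$\om=-\sum_je_jR_j\,dx_j\wedge dy_j$, and Hamilton's equations for this form are
$\dot w_j=-\ii\frac{e_j}{R_j}(\partial_{x_j}f+\ii\,\partial_{y_j}f)$. Therefore
$A_J=\ii I$ and $A_H=\ii B$ on $\C^2$, where
\[
B=\begin{pmatrix}
(t_1+e_2t_4)/R_1&-e_1t_3/R_1\\
-e_2t_3/R_2&(t_2+e_1t_4)/R_2
\end{pmatrix}.
\]
The eigenvalues $\beta_1,\beta_2$ of this real matrix satisfy
\[
(\beta_1-\beta_2)^2=(B_{11}-B_{22})^2+4B_{12}B_{21}=D_e/(R_1R_2)^2 .
\]
The spectrum of a complex linear map, viewed as a real linear map, consists of its
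complex eigenvalues and their conjugates. Hence for $a,b\in\R$ the eigenvalues of
$aA_H+bA_J$ are
\[
\pm\ii(a\beta_1+b),\qquad\pm\ii(a\beta_2+b).
\]
If $D_e=0$, they are never distinct. If $D_e\neq0$, then $B$ is not scalar, so
$A_J$ and $A_H$ are independent, and the four eigenvalues are distinct for $a=1$
and $b$ large. They are then purely imaginary if $D_e>0$, and neither real nor
purely imaginary if $D_e<0$.
\end{proof}

\subsection{Rank 1 points and integrability}
For $t_3\neq0$ we write $\tau=t_4/t_3$.

\begin{lemma}\label{key}
Let $t_3\neq0$ and let $p=(w_1,z_1,w_2,z_2)$ be a rank $1$ point, with
$d(H-\lambda J)_p=0$. Then $w_2=kw_1\neq0$ for some $k\in\R\setminus\{0\}$, and
the Hessian of $H-\lambda J$ at $p$ takes on
$v=(u_1,\zeta_1,u_2,\zeta_2)\in T_pM\subset(\C\times\R)^2$ the value
\begin{equation}\label{squares}
Q(v)=-\frac{t_3}{k}\Bigl(|u_2-ku_1|^2+(\zeta_2-\tau k\zeta_1)^2
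+(1-\tau^2)k^2\zeta_1^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
There are Lagrange multipliers $\mu_1,\mu_2\in\R$ for which $p$ is a critical
point of the polynomial
\[
G=H-\lambda J-\sum_{j=1}^2\frac{\mu_j}{2}\bigl(|w_j|^2+z_j^2-1\bigr)
\]
on $\R^6$. The derivatives in the directions of $w_1$ and $w_2$ give
\begin{equation}\label{lagrange}
t_3w_2=\mu_1w_1,\qquad t_3w_1=\mu_2w_2 .
\end{equation}
If one of $w_1,w_2$ were zero, both would be, and $p$ would have rank $0$. So
$w_2=kw_1\ne0$ with $k$ real and nonzero, $\mu_1=t_3k$ and $\mu_2=t_3/k$.

We have $G=H-\lambda J$ on $M$, and $dG_p$ vanishes on all of $\R^6$. Hence the
required Hessian is the restriction to $T_pM$ of the Hessian of $G$, which is
\[
2t_3\re(\bar u_1u_2)+2t_4\zeta_1\zeta_2
-t_3k\bigl(|u_1|^2+\zeta_1^2\bigr)-\frac{t_3}{k}\bigl(|u_2|^2+\zeta_2^2\bigr).
\]
Completing the squares in $u_2$ and $\zeta_2$ gives \eqref{squares}.
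\end{proof}

\begin{proposition}\label{integrable}
If $t_3\neq0$, then \eqref{system} is an integrable system.
\end{proposition}

\begin{proof}
We know that $\{J,H\}=0$. By Proposition~\ref{rank0} and Lemma~\ref{key}, all
singular points lie in the set $\{x_1y_2=x_2y_1\}$, which has measure zero in $M$.
\end{proof}

\subsection{Ellipticity of rank 1 points}

\begin{proposition}[{\bf Rank 1 points}]\label{rank1}
If $|t_4|<|t_3|$, then every rank $1$ point of \eqref{system} is elliptic-regular.
\end{proposition}

\begin{proof}
Since $\tau^2<1$, the form \eqref{squares} is semidefinite, and $Q(v)=0$ forces
$\zeta_1=\zeta_2=0$ and $u_2=ku_1$. As $v$ is tangent to $M$, we then have
$\re(\bar w_1u_1)=0$, that is, $u_1=c\,\ii w_1$ with $c\in\R$. It follows that
$u_2=c\,\ii w_2$ and $v=cX^J(p)$. So $Q$ is definite on $\ker dJ_p/\R X^J(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
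Part 1) is Proposition~\ref{integrable}. For part 2), note that $D_e\geq0$ when
$e_1=e_2$, with strict inequality if $t_3\ne0$, while
\begin{equation}\label{Dmixed}
D_{(\pm1,\mp1)}=\bigl(R_2t_1-R_1t_2\mp(R_1+R_2)t_4\bigr)^2-4R_1R_2t_3^2 .
\end{equation}
By Proposition~\ref{rank0}, there are two focus-focus points exactly when both
numbers \eqref{Dmixed} are negative, and this is \eqref{ineq}.

Assume now that \eqref{ineq} holds. Since $2\sqrt{R_1R_2}\leq R_1+R_2$, we get
$|t_4|<|t_3|$. So the system is integrable, $(N,N)$ and $(S,S)$ are
elliptic-elliptic, and all rank $1$ points are elliptic-regular by
Proposition~\ref{rank1}. The conditions on $J$ were checked in
Section~\ref{sec_circle}, so the system is semitoric. At the focus-focus points
$J$ equals $\pm(R_1-R_2)$, and these values differ if $R_1\neq R_2$.
\end{proof}

\begin{remark}
Because $G$ is quadratic, its second order Taylor expansion at $p$ is exact. So for
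$t_3\neq0$ and $|t_4|\leq|t_3|$, every rank $1$ point is a \emph{global} maximum or
minimum of the corresponding function $H-\lambda J$ on $M$. This is the geometric
reason for the absence of hyperbolic rank $1$ points.
\end{remark}

\section{The two-parameter subfamily}\label{sec_square}

The boundary of the square in Theorem~\ref{square} calls for the limiting case of
Proposition~\ref{rank1}.

\begin{lemma}\label{border}
If $|t_4|=|t_3|\neq0$ and $R_1\neq R_2$, then every rank $1$ point of
\eqref{system} is elliptic-regular.
\end{lemma}

\begin{proof}
Now $\tau=\pm1$, and \eqref{squares} is still semidefinite. Let $v\in\ker dJ_p$
satisfy $Q(v)=0$, so that $u_2=ku_1$ and $\zeta_2=\tau k\zeta_1$. The tangency
conditions $z_j\zeta_j=-\re(\bar w_ju_j)$ give $z_2\zeta_2=k^2z_1\zeta_1$.

Suppose that $\zeta_1\neq0$. Then $z_2=\tau kz_1$, whence
$1=|w_2|^2+z_2^2=k^2$ and $|\zeta_2|=|\zeta_1|$. This contradicts
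$dJ_p(v)=R_1\zeta_1+R_2\zeta_2=0$. So $\zeta_1=\zeta_2=0$, and we conclude as in
Proposition~\ref{rank1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
1) The numbers $t_3+t_4=2s_1(1-s_2)$ and $t_3-t_4=2s_2(1-s_1)$ are nonnegative. So
$|t_4|\leq t_3$, and $t_3=0$ only at the corners $(0,0)$ and $(1,1)$. Away from
these two corners, the claim follows from Propositions~\ref{rank0},
\ref{integrable} and~\ref{rank1} and Lemma~\ref{border}.

At these corners $H$ is $z_1$ or $z_2$, and $D_e$ is $4$ or $1$ for every $e$. The
functions $J,H$ have the same span as $z_1,z_2$, so the system is integrable and
has rank $1$ where exactly one of the two factors is at a pole. There
$H-\lambda J$ is a nonzero multiple of the height function of that factor, whose
Hessian at a pole is definite. So these points are elliptic-regular.

2) By \eqref{Dmixed}, $D_{(1,-1)}=g^+g^-$ with
$g^\pm=2t_1-t_2-3t_4\pm\sqrt8\,t_3$. These functions are affine in $s_1$.
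Evaluating them at $s_1=0$ and $s_1=1$ gives
$g^\pm=(1-s_1)\,a^\pm(s_2)-s_1\,b^\pm(s_2)$, where
\[
a^\pm(s)=2(1-s)+(3\pm\sqrt8)s,\qquad b^\pm(s)=s+(3\mp\sqrt8)(1-s)
\]
are positive on $[0,1]$. Thus $g^\pm$ has the sign of $\sigma^\pm(s_2)-s_1$, where
\begin{equation}\label{sigma}
\sigma^\pm=\frac{a^\pm}{a^\pm+b^\pm},\qquad 0<\sigma^\pm<1 .
\end{equation}
For $0<s_1<1$ we have $g^+-g^-=2\sqrt8\,t_3>0$, so $\sigma^-<\sigma^+$.
Proposition~\ref{rank0} now gives the type of $(N,S)$. Exchanging $s_1$ and $s_2$
fixes $t_1,t_2,t_3$ and changes the sign of $t_4$, so it exchanges the two numbers
\eqref{Dmixed}. This gives the type of $(S,N)$.

3) The first claim and the claim about the corners follow from 1) and 2). At
$(s_1,s_2)=(\frac12,\frac12)$ we have
$(t_1,t_2,t_3,t_4)=(\frac14,\frac14,\frac12,0)$, where the open condition
\eqref{ineq} holds.
\end{proof}

\end{document}
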